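\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\res}{\mathbf k}
\newcommand{\RR}[1]{\widetilde{I^{#1}}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Regularity of tangent cones of surfaces]{The regularity of tangent cones of Cohen-Macaulay surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

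\begin{abstract}
The Castelnuovo-Mumford regularity of the tangent cone of a Cohen-Macaulay local ring is bounded in terms of the dimension and the multiplicity $e$. For curves the sharp bound is $e-1$. For surfaces, Rossi, Trung and Valla obtain the bound $e(e-1)$, which leaves open whether the true growth is linear or quadratic.

We prove that the largest regularity in dimension two is $e^2/4+O(e)$. The upper bound holds for the associated graded ring of any ideal of finite colength in any two-dimensional Cohen-Macaulay local ring. It is reached, up to a linear term, by tangent cones of complete domains built from explicit Hilbert-Burch matrices.
\end{abstract}

\maketitle

\section{Introduction}

The associated graded ring $\gr_I(A)=\bigoplus_{n\geq 0}I^n/I^{n+1}$ of an $\m$-primary ideal $I$ in a Noetherian local ring $(A,\m)$ encodes the Hilbert function of $I$. For $I=\m$ it is the coordinate ring of the tangent cone. Its Castelnuovo-Mumford regularity bounds the degrees of its defining equations, and also the degree from which the Hilbert function is a polynomial.

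Assume that $A$ is Cohen-Macaulay of dimension $d$, and let $e=e(I)$ be the multiplicity. The ring $\gr_I(A)$ may have depth zero, so it is not obvious that $e$ controls it. In \cite{ST97}, Srinivas and Trivedi prove that only finitely many Hilbert functions occur for given $d$ and $e$. In \cite{RTV03}, Rossi, Trung and Valla recover this result from the bounds
$$\reg\gr_\m(A)\leq e-1\quad (d=1),\qquad \reg\gr_\m(A)\leq e^{2((d-1)!)-1}(e-1)^{(d-1)!}\quad (d\geq 2).$$
See \cite{Lin05} and \cite{RTT18} for arbitrary $\m$-primary ideals. Plane curves show that the first bound is sharp. For $d\geq 2$, the problem is to find the true size of the regularity, and in particular to decide whether there is a linear bound as for curves. We refer to \cite{RTV05} for a survey.

We solve this problem asymptotically for $d=2$, where the best bound in terms of $e$ that we know of is the bound $e(e-1)$ above. Let $\rho(e)$ be the largest value of $\reg\gr_I(A)$ over all two-dimensional Cohen-Macaulay local rings $A$ and all $\m$-primary ideals $I$ of multiplicity $e\geq 3$. Our main results, Theorems \ref{upper} and \ref{lower}, give
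$$\left\lfloor \frac{(e-1)^2}{4}\right\rfloor\ \leq\ \rho(e)\ \leq\ \left\lfloor \frac{(e-1)^2}{4}\right\rfloor+2e-3.$$
The upper bound needs no assumption on the characteristic, and $A$ need not contain a field. If we only allow $I=\m$ and complete domains $A$, the maximum is still larger than $(e-3)^2/4$. So there is no linear bound, even for irreducible surface singularities, and the optimal leading coefficient is $1/4$. We do not determine the linear term.

The proof of the upper bound starts from a formula of Rossi, Trung and Trung \cite{RTT18}, which expresses the regularity through the Ratliff-Rush closures of the powers of $I$. As in the argument of Mumford used in \cite{RTV03}, the relevant finite length module has to decrease strictly in high degrees. We show that either it decreases twice as fast, or its last degree survives in a quotient on which $I$ acts through a minimal reduction. Such a quotient is small, as we see by a count on the blow-up of a curve section. In the examples, this quotient comes from a matrix over $\res[x,y]$ whose columns have degrees $0,0,2,4,6,\dots$ or $0,1,3,5,\dots$

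In Section \ref{S:applications} we deduce that $e^2/4+O(e)$ is also the optimal bound for the degree from which the Hilbert function is a polynomial, and for the number of steps needed to compute a Ratliff-Rush closure.

\section{Regularity and Ratliff-Rush closures}\label{S:known}

Until the end of Section \ref{S:upper}, $(A,\m)$ is a two-dimensional Cohen-Macaulay local ring with residue field $\res$, and $I$ is an $\m$-primary ideal of multiplicity $e$. We assume that $\res$ is infinite. This is harmless, since passing to $A[u]_{\m A[u]}$ changes neither the multiplicity nor the regularity. We write $\ell$ for length, $\mu$ for the minimal number of generators and $c_+=\max(c,0)$.

A minimal reduction $Q$ of $I$ is generated by a regular sequence $a,b$, and $\ell(A/Q)=e$. The reduction number $r_Q(I)$ is the least $r$ with $I^{r+1}=QI^r$. If $I=Q$, then $\gr_I(A)$ is a polynomial ring over $A/I$ and has regularity zero.

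\begin{definition}
The \textbf{Ratliff-Rush closure} of $I^n$ is the ideal $\RR{n}=\bigcup_{k\geq 0}(I^{n+k}:I^k)$. We denote by $s(I)$ the least $s\geq 1$ such that $\RR{n}=I^n$ for all $n\geq s$.
\end{definition}

The number $s(I)$ is finite by \cite{RR78}. The next result is stated in \cite{RTT18} for the Rees algebra, which has the same regularity as $\gr_I(A)$ by \cite{Ooi87}.

\begin{theorem}\label{RTT}\cite{RTT18}
If $Q\neq I$ is a minimal reduction of $I$, then
$$\reg\gr_I(A)=\max\{r_Q(I),s(I)\}.$$
\end{theorem}

The reduction number can be taken linear in $e$. This is due to Vasconcelos, see \cite{Vas05}. We include the short proof of the version that we use.

\begin{lemma}\label{red}
There is a minimal reduction $Q$ of $I$ with $r_Q(I)\leq 2e-2$.
\end{lemma}

\begin{proof}
Let $(a,b)$ be any minimal reduction and consider the exact sequence
$$0\longrightarrow (I^n:a)/I^n\stackrel{a}{\longrightarrow} I^n/aI^n\longrightarrow (I^n+aA)/aA\longrightarrow 0.$$
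The module on the left has length $\ell(A/(I^n+aA))\leq\ell(A/(a,b^n))=ne$. The module $L$ on the right is an ideal of finite colength in $A/aA$, hence $\ell(L/bL)=e$. Therefore $\mu(I^n)\leq e(n+1)$, which is smaller than $\binom{n+2}{2}$ for $n=2e-1$. By the theorem of Eakin and Sathaye \cite{ES76}, the inequality $\mu(I^n)<\binom{n+2}{2}$ implies that $I^n=QI^{n-1}$ for some two-generated ideal $Q\subset I$.
\end{proof}

So our problem is to estimate $s(I)$.

\section{From surfaces to curves}\label{S:curves}

Fix a minimal reduction $Q\neq I$ and set $r=r_Q(I)\geq 1$. A general element of $Q$ is superficial for $I$, so we can write $Q=(a,b)$ with $I^{k+1}:a=I^k$ for $k\gg 0$. From the definition of the Ratliff-Rush closure we get
\begin{equation}\label{eq:colon}
\RR{n+1}:a=\RR{n}\qquad\mbox{for all } n\geq 0.
\end{equation}
We study the graded module of finite length
$$H=\bigoplus_{n\geq 0}\RR{n}/I^n.$$
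It is a module over $A[X,Y]$, where $X$ and $Y$ have degree one and act as multiplication by $a$ and $b$. We first describe $H/XH$ in terms of a curve section, and then use this description to control the Hilbert functions of certain quotients of $H$.

\subsection{The blow-up of a curve section}\label{SS:blowup}

Set $A'=A/aA$. The element $b$ is regular on $A'$. Inside $A'[b^{-1}]$ we consider the $A'$-modules
$$W_n=b^{-n}I^nA',\qquad F_n=b^{-n}\RR{n}A',\qquad B=\bigcup_{n\geq 0}W_n.$$
The ring $B$ is the blow-up of $IA'$, and $W_n=B$ for $n\geq r$. Since $B/A'$ has finite length, $\ell(B/bB)=\ell(A'/bA')=e$. The definitions give
$$A'\subset W_n\subset F_n\subset B,\qquad bW_{n+1}\subset W_n,\qquad bF_{n+1}\subset F_n,\qquad W_1F_n\subset F_{n+1}.$$

By (\ref{eq:colon}) we have $\RR{n}\cap aA=a\RR{n-1}$. Hence division by $b^n$ induces an isomorphism
\begin{equation}\label{eq:section}
(H/XH)_n\simeq F_n/W_n\qquad\mbox{for all } n\geq 1.
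\end{equation}
In particular, $(H/XH)_n=0$ for $n\geq r$.

\subsection{Finite length modules over $\res[X,Y]$}

\begin{definition}
For an ideal $K\subset I$, we denote by $M(K)$ the graded quotient of $H$ with components
$$M(K)_n=\RR{n}\big/\big(I^n+\m\RR{n}+\RR{n+1}+K\RR{n-1}\big),\qquad n\geq 1.$$
It is a module of finite length over $P=\res[X,Y]$.
\end{definition}

\begin{lemma}\label{socle}
Let $M=M(K)$, and let $D_1\geq D_2\geq\cdots$ be the degrees of a homogeneous basis of the socle of $M$ over $P$. For all $n\geq r-1$,
$$\sum_i\,(D_i+1-n)_+=\dim_\res M_n\leq \ell(M/XM).$$
\end{lemma}

\begin{proof}
We claim that $M$ has a presentation over $P$ with generators and relations in degrees at most $r$. Write $H=\widetilde{R}/R$, where $R=\bigoplus I^n$ and $\widetilde{R}=\bigoplus\RR{n}$, and consider Koszul homology with respect to $X,Y$.

A Koszul $1$-cycle of $\widetilde{R}$ of degree $n\geq 2$ is a pair $(bw,-aw)$ with entries in $\RR{n-1}$, because $a,b$ is a regular sequence. By (\ref{eq:colon}), $w\in\RR{n-2}$, so the cycle is a boundary. Moreover, $H_0(X,Y;R)_n=I^n/QI^{n-1}$ vanishes for $n>r$. The long exact sequence gives $H_1(X,Y;H)_n=0$ for $n>r$. By (\ref{eq:section}), $H_0(X,Y;H)_n=0$ for $n\geq r$. Thus $H$ has a presentation over $A[X,Y]$ with generators in degrees at most $r-1$ and relations in degrees at most $r$.

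We obtain $M$ from $H$ by factoring out the images of $A[X,Y]$-linear endomorphisms of degrees $0$, $-1$ and $1$. These are induced by the elements of $\m$, by the inclusions $\RR{n+1}\subset\RR{n}$ and by the elements of $K$, respectively. Their images are generated in degrees at most $r$, and the claim follows.

The last module in the minimal free resolution of $M$ over $P$ is $\bigoplus_i P(-D_i-2)$. We compute the Hilbert function of $M$ from this resolution using
$$\dim_\res P(-c)_n=(n-c+1)+(c-1-n)_+.$$
The linear terms cancel because $M$ has finite length. The term $(c-1-n)_+$ vanishes if $c\leq r$ and $n\geq r-1$, so only the last module contributes. This proves the equality. The inequality follows by adding up $\dim_\res M_j-\dim_\res M_{j-1}\leq\dim_\res(M/XM)_j$ for $j\leq n$.
\end{proof}

\section{An upper bound for the regularity}\label{S:upper}

\begin{theorem}\label{upper}
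Let $A$ be a two-dimensional Cohen-Macaulay local ring and let $I$ be an $\m$-primary ideal of multiplicity $e\geq 3$. Then
$$\reg\gr_I(A)\leq\left\lfloor \frac{(e-1)^2}{4}\right\rfloor+2e-3.$$
If the residue field is infinite, then $2e-3$ can be replaced by $r_Q(I)-1$ for any minimal reduction $Q$ of $I$.
\end{theorem}

The proof rests on two bounds for the length of $M(K)/XM(K)$. Lemma \ref{half} holds for all $K$, and Lemma \ref{quarter} gains a factor of two when $K+Q=I$. Both come from the same count, which we now set up with the notation of Section \ref{SS:blowup}.

Let $V_j$ be the image of $W_j$ in $B/bB$, and set $V_{-1}=0$. The graded ring
$$E=\bigoplus_{j\geq 0}V_j/V_{j-1}$$
has length $e$, and it is generated by $E_1$ over $E_0$ because $W_j=W_1^j$. For an $A'$-submodule $L\subset B$ and $i,j\geq 0$, let $\ini_{i,j}(L)\subset E_j$ be the image of
$$\{\overline{u}\in B/bB:\ u\in B,\ b^iu\in L\}\cap V_j.$$
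These modules are the graded pieces of $L$ when we filter first by the ideals $b^iB$ and then by the $V_j$. Hence, if $A'\subset L'\subset L\subset B$, then
\begin{equation}\label{eq:length}
\ell(L/L')=\sum_{i,j}\ell\big(\ini_{i,j}(L)/\ini_{i,j}(L')\big).
\end{equation}

Choose an element $z\in b^{-1}KA'\subset W_1$, and denote its class in $E_1$ by $z$ as well. For $n\geq 1$ set
$$L_n=W_n+bF_{n+1}+zF_{n-1}\subset F_n.$$
By (\ref{eq:section}), the component of degree $n$ of $M(K)/XM(K)$ is a quotient of $F_n/L_n$. We apply (\ref{eq:length}) and group the terms according to $\nu=n+i$. That is, for $0\leq i\leq\nu$ we set $\Phi(\nu,i,j)=\ini_{i,j}(F_{\nu-i})$, with $\Phi(\nu,-1,j)=0$, and we obtain
\begin{equation}\label{eq:count}
\ell\big(M(K)/XM(K)\big)\leq\sum_{\nu\geq 1}\sum_{j\geq 0}\lambda(\nu,j),\qquad \lambda(\nu,j)=\sum_{i=0}^{\nu-1}\ell\big(\Phi(\nu,i,j)/\ini_{i,j}(L_{\nu-i})\big).
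\end{equation}
For $0\leq i\leq\nu-1$, the three summands of $L_{\nu-i}$ show that the submodule $\ini_{i,j}(L_{\nu-i})$ of $\Phi(\nu,i,j)$ contains:
\begin{enumerate}
\item[(a)] all of $E_j$ if $j\leq\nu$, because $b^iW_\nu\subset W_{\nu-i}$;
\item[(b)] the module $\Phi(\nu,i-1,j)=\ini_{i,j}(bF_{\nu-i+1})$;
\item[(c)] the module $z\,\Phi(\nu-1,i,j-1)\subset\ini_{i,j}(zF_{\nu-i-1})$, if $j\geq 1$.
\end{enumerate}
By (a), $\lambda(\nu,j)=0$ for $\nu\geq j$. By (b), $\lambda(\nu,j)$ is bounded by a telescoping sum, so $\lambda(\nu,j)\leq\ell(E_j)$. Therefore
\begin{equation}\label{eq:column}
\sum_{\nu\geq 1}\lambda(\nu,j)\leq (j-1)_+\,\ell(E_j).
\end{equation}

\begin{lemma}\label{half}
For every ideal $K\subset I$ we have $\ell\big(M(K)/XM(K)\big)\leq\binom{e-1}{2}$.
\end{lemma}

\begin{proof}
The components $E_j$ with $j\geq 1$ have total length at most $e-1$, and $E_j=0$ implies $E_{j+1}=0$. So $\sum_{j\geq 1}(j-1)\ell(E_j)\leq\sum_{j=1}^{e-1}(j-1)$. Now use (\ref{eq:count}) and (\ref{eq:column}).
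\end{proof}

\begin{lemma}\label{quarter}
If $K+Q=I$, then $\ell\big(M(K)/XM(K)\big)\leq (e-1)^2/4$.
\end{lemma}

\begin{proof}
Let $h\geq 0$ be the largest integer such that $\ell(E_j)\geq 2$ for all $1\leq j\leq h$, and set $g=\ell(E_1)+\dots+\ell(E_h)\geq 2h$. We split the sum (\ref{eq:count}) into two parts.

\medskip
\noindent
\emph{The terms with $j\leq h$.} By (\ref{eq:column}), they add up to at most
\begin{equation}\label{eq:head}
\sum_{j=1}^h(j-1)\ell(E_j)=(h-1)g-\sum_{j=1}^h(h-j)\ell(E_j)\leq (h-1)(g-h)\leq h(g-h).
\end{equation}

\medskip
\noindent
\emph{The terms with $j>h$.} Let $h+l$ be the top degree of $E$, so that $g+l\leq e-1$. Suppose that $l\geq 1$. Then $E_{h+1}$ has length one, hence it is generated by a product of elements of $E_1$. Since $K+Q=I$, we have $W_1=b^{-1}KA'+A'$, so we can choose $z$ whose class is one of the factors of this product. Then $E_{h+1}=zE_h$, and thus $E_{j+1}=zE_j$ for all $j\geq h$. It follows that $E_{h+1},\dots,E_{h+l}$ have length one, and that multiplication by $z$ is bijective between consecutive ones.

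For $h<j\leq h+l$, let $\iota(\nu,j)$ be the least $i\leq\nu$ with $\Phi(\nu,i,j)\neq 0$, or $\infty$ if there is none. Here $\lambda(\nu,j)$ is $0$ or $1$, and by (b) only the index $i=\iota(\nu,j)$ can contribute to it. So $\lambda(\nu,j)=1$ implies $\iota(\nu,j)\leq\nu-1$. If $j\geq h+2$, then (c) gives
$$\iota(\nu,j)\leq\iota(\nu-1,j-1),\quad\mbox{with strict inequality if }\lambda(\nu,j)=1.$$

Fix $p\geq 1$ and suppose that $\lambda(j-p,j)=1$ for exactly $c\geq 1$ indices $j>h$, the smallest being $j_1$. Along these indices, the numbers $\iota(j-p,j)$ are non-negative, strictly decreasing and smaller than $j_1-p$. Hence $c\leq j_1-p$. Clearly also $c\leq h+l+1-j_1$. We deduce that $c\leq l$ and $p\leq h+l+1-2c$. Summing over all $p$, the terms with $j>h$ add up to at most
\begin{equation}\label{eq:tail}
\sum_{c=1}^{l}(h+l+1-2c)_+=\gamma(h+l-\gamma),
\end{equation}
where $\gamma\leq l$ is the number of positive summands. This also holds for $l=0$, with $\gamma=0$.

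\medskip

Since $g\geq 2h$ and $l\geq\gamma$, the sum of (\ref{eq:head}) and (\ref{eq:tail}) satisfies
\begin{align*}
h(g-h)+\gamma(h+l-\gamma)&=(h+\gamma)(g+l-h-\gamma)-h(l-\gamma)-\gamma(g-2h)\\
&\leq \frac{(g+l)^2}{4}\leq\frac{(e-1)^2}{4}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By Lemma \ref{red} it is enough to prove the second assertion, and we may assume $Q\neq I$. Set $D=s(I)-1$. By Theorem \ref{RTT} there is nothing to prove if $D<r$. So we assume $D\geq r$, and we have to show that
\begin{equation}\label{eq:goal}
D-r+2\leq (e-1)^2/4.
\end{equation}

Let $M=M(0)$. Since $\RR{D+1}=I^{D+1}$ and $\RR{D}\neq I^D$, Nakayama's lemma shows that the top degree of $M$ is $D$. Thus $D_1=D$ in Lemma \ref{socle}.

\medskip
\noindent
\emph{Case I: there is a second socle degree $D_2\geq D-1$.} Lemma \ref{socle} with $n=r-1$ and Lemma \ref{half} give
$$(D-r+2)+(D-r+1)\leq\binom{e-1}{2}.$$
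Hence $4(D-r+2)\leq(e-1)(e-2)+2\leq(e-1)^2$, because $e\geq 3$.

\medskip
\noindent
\emph{Case II: all other socle degrees are at most $D-2$.} By Lemma \ref{socle}, $\dim_\res M_D=1$ and $\dim_\res M_{D-1}=2$. There is no socle in degree $D-1$, so the pairing $P_1\times M_{D-1}\rightarrow M_D$ is perfect. Therefore the map
$$I\longrightarrow\Hom_\res(M_{D-1},M_D)$$
given by multiplication is already surjective on $Q$. Its kernel $K$ satisfies $K+Q=I$ and $M(K)_D=M_D\neq 0$. So $D$ is also the top degree of $M(K)$. Lemma \ref{socle} with $n=r-1$ gives $D-r+2\leq\ell\big(M(K)/XM(K)\big)$, and (\ref{eq:goal}) follows from Lemma \ref{quarter}.
\end{proof}

\section{Surfaces of large regularity from Hilbert-Burch matrices}\label{S:lower}

In this section $\res$ is a field of characteristic zero, $P=\res[x,y]$ and $S=\res[\![x,y]\!]$. We denote by $\n$ the maximal ideal of $S$, with the convention $\n^i=S$ for $i\leq 0$.

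\begin{theorem}\label{lower}
Let $e\geq 3$.
\begin{enumerate}
\item[(i)] There is a two-dimensional complete Cohen-Macaulay domain $A$ with an $\m$-primary ideal $I$ of multiplicity $e$ such that $\reg\gr_I(A)\geq\lfloor (e-1)^2/4\rfloor$.
\item[(ii)] There is a two-dimensional complete Cohen-Macaulay domain $A$ of multiplicity $e$ such that $\reg\gr_\m(A)\geq\lfloor (e-3)^2/4\rfloor+1$.
\end{enumerate}
\end{theorem}

We construct a matrix in Lemma \ref{matrix}, find its cokernel inside the powers of an ideal of a non-reduced ring in Lemma \ref{witness}, and finally deform this ring to a domain.

Fix $t\geq 3$ and $\delta\in\{0,1\}$. Let $U$ be the $t$-dimensional space of forms of degree $t-1$ in two new variables $p,q$. We grade the free module $P\otimes_\res U$ by the degree in $x,y$. It carries the endomorphism of degree two
$$T=(yp-xq)\left(x\frac{\partial}{\partial p}+y\frac{\partial}{\partial q}\right).$$
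The two factors commute, so $T^t=0$. Set
$$w=p^{t-1},\qquad v=x^\delta p^{t-1}-y^\delta q^{t-1},\qquad \sigma=\sum_{j=0}^{t-1}(2j+\delta)=t(t-1+\delta).$$

\begin{definition}
We denote by $\Theta$ the $t\times(t+1)$ matrix over $P$ with columns $w,v,Tv,\dots,T^{t-1}v$.
\end{definition}

\begin{lemma}\label{matrix}
The module $\coker\Theta$ has finite length, and its top degree is $\sigma-2$.
\end{lemma}

\begin{proof}
We may assume that $\res$ is algebraically closed. Specialize $(x,y)$ to a non-zero vector. Then $T^jU$ is the space of forms divisible by $(yp-xq)^j$, so $T$ is a single nilpotent Jordan block. If $v\notin TU$, the vectors $T^jv$ span $U$. If $v\in TU$, then $x^{t-1+\delta}=y^{t-1+\delta}$, and hence $xy\neq 0$. In this case $v$ has only simple roots, so $v\notin T^2U$ and the vectors $T^jv$ span $TU$. Moreover, $w\notin TU$. Thus $\Theta$ has rank $t$ away from the origin.

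It follows that $\coker\Theta$ has finite length and that the transpose of $\Theta$ is a Hilbert-Burch matrix. The kernel of $\Theta$ is generated by the vector of signed maximal minors, which gives the resolution
$$0\longrightarrow P(-\sigma)\longrightarrow P\oplus\bigoplus_{j=0}^{t-1}P(-2j-\delta)\stackrel{\Theta}{\longrightarrow}P^t\longrightarrow\coker\Theta\longrightarrow 0.$$
As $t\geq 3$, we have $\sigma>2(t-1)+\delta$. So the Hilbert series of $\coker\Theta$ is a polynomial of degree $\sigma-2$.
\end{proof}

We now define the rings. A parameter $\varepsilon\in\{0,1\}$ distinguishes the two parts of Theorem \ref{lower}. Let $N=S\otimes_\res U$. For $\varepsilon=0$ set $N^+=N$. For $\varepsilon=1$ set $N^+=N\oplus Su$ with a new basis vector $u$, and extend $T$ by $Tu=w$. Put $m=t+\delta+\varepsilon$, so that $T^m=0$ on $N^+$. We regard $N^+$ as an $S[z]$-module, with $z$ acting as $T$, and form the idealization $S[z]\ltimes N^+$, in which $N^+$ has square zero. Define
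$$A=(S[z]\ltimes N^+)/(z^m-v),\qquad I=\begin{cases}(x,y,z,w), & \varepsilon=0;\\ (x,y,z)+N^+, & \varepsilon=1.\end{cases}$$

The element $z^m-v$ annihilates $N^+$, so the ideal it generates is $S[z]\cdot(z^m-v)$. Hence
\begin{equation}\label{eq:basis}
A=S\oplus Sz\oplus\dots\oplus Sz^{m-1}\oplus N^+,\qquad z^{m+j}=T^jv.
\end{equation}
Thus $A$ is a free $S$-module of rank $2t+\delta+2\varepsilon$, and $z$ and $N^+$ are nilpotent. Therefore $A$ is a two-dimensional Cohen-Macaulay local ring, $Q=(x,y)A$ is a reduction of $I$, and
\begin{equation}\label{eq:numbers}
e(I)=2t+\delta+2\varepsilon,\qquad \sigma=\left\lfloor\frac{(e(I)-1-2\varepsilon)^2}{4}\right\rfloor.
\end{equation}
For $\varepsilon=1$ the ideal $I$ is the maximal ideal.

\begin{lemma}\label{witness}
A homogeneous element of $P\otimes_\res U\subset A$ of degree $k$ belongs to $I^{k+1+\varepsilon}$ if and only if it belongs to $\im\Theta$.
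\end{lemma}

\begin{proof}
Set $n=k+1+\varepsilon$. As an $S$-module, $I^n$ is the sum over all $j\geq 0$ of the following submodules:
\begin{itemize}
\item $\n^{n-j}z^j$, $\ \n^{n-j}T^jN$ and $\n^{n-1-j}T^jw$, if $\varepsilon=0$;
\item $\n^{n-j}z^j$, $\ \n^{n-1-j}T^jN$ and $\n^{n-1-j}T^ju$, if $\varepsilon=1$.
\end{itemize}
Each of them lies in one of the direct summands $Sz^j$ (with $j<m$), $Su$ or $N$ of (\ref{eq:basis}). Using $TN\subset\n^2N$ and $Tu=w$, we find in both cases
$$I^n\cap N=\n^{k+1}N+\n^kw+\sum_{j=0}^{t-1}\n^{n-m-j}\,T^jv.$$
This module is generated by homogeneous elements, and its part of degree $k$ is contained in $\im\Theta$. Conversely, $T^jv$ has degree $2j+\delta$, and $k-2j-\delta\geq n-m-j$ for all $j\leq t-1$. So all multiples of degree $k$ of the columns of $\Theta$ belong to $I^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
The tangent cone of an irreducible hypersurface of multiplicity $e$ has regularity $e-1$. This proves (i) for $e\leq 5$ and (ii) for $e\leq 7$. For larger $e$, write $e=2t+\delta+2\varepsilon$ with $t\geq 3$, where $\varepsilon=0$ in (i) and $\varepsilon=1$ in (ii).

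By Lemma \ref{matrix} there is a homogeneous element $\xi\notin\im\Theta$ of degree $\sigma-2$, and $x\xi,y\xi\in\im\Theta$. Set $D=\sigma-1+\varepsilon$. By Lemma \ref{witness}, and since $Q$ is a reduction of $I$,
\begin{equation}\label{eq:xi}
\xi\notin I^D,\qquad Q\xi\subset I^{D+1},\qquad I^{k+1}=QI^k\ \mbox{ for some }k.
\end{equation}
These conditions give $I^{k+1}\xi\subset I^{D+k+1}$, hence $\xi\in\RR{D}\setminus I^D$. By Theorem \ref{RTT},
$$\reg\gr_I(A)\geq s(I)\geq\sigma+\varepsilon,$$
which is the required bound by (\ref{eq:numbers}).

It remains to replace $A$ by a domain. Fix $c>\max(D,k)+1$. Suppose that we give the $S$-module $A$ a new $S$-algebra structure that agrees with the old one modulo $\n^c$. The new ring is again local, complete and Cohen-Macaulay. Since $I\supset\n A$, the submodule $I$ is still an ideal, maximal if $\varepsilon=1$, and its powers $I^n$ with $n\leq c$ do not change. So (\ref{eq:xi}) still holds, and so does $e(I)=e$.

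We make two such changes. Let $\mathbb{K}$ be the fraction field of $S$. First, if $\varepsilon=1$, we replace the relation $z^m=v$ by $z^m=v+x^cu$. In both cases $T$ is a single Jordan block on $N^+\otimes\mathbb{K}$, and now $z^m$ does not lie in its image. Therefore $1,z,\dots,z^{e-1}$ is a basis of $A\otimes\mathbb{K}$, and $A\otimes\mathbb{K}=\mathbb{K}[z]/(z^e)$.

Second, for $\tau\in S$ we use this basis to identify the vector space $A\otimes\mathbb{K}$ with $\mathbb{K}[z]/(z^e-\tau)$. With respect to an $S$-basis of $A$, the new structure constants have the form $\alpha+\tau\beta$, where the $\alpha$ are the old ones and the $\beta\in\mathbb{K}$ do not depend on $\tau$. Let $f\in S$ be a common denominator of the $\beta$ and take $\tau=y(x^cf)^e$. Then $A$ is closed under the new multiplication, which agrees with the old one modulo $\n^c$. Finally, $z^e-\tau$ is irreducible over $\mathbb{K}$ because $z^e-y$ is. So the new ring is a domain.
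\end{proof}

\begin{example}\emph{The smallest matrix.}
Take $t=3$ and $\delta=0$. In the basis $p^2,pq,q^2$, and with $\Delta=x^2-y^2$,
$$\Theta=\left(\begin{array}{cccc}
1 & 1 & 2xy & 2y^2\Delta\\
0 & 0 & -2(x^2+y^2) & -4xy\Delta\\
0 & -1 & 2xy & 2x^2\Delta
\end{array}\right).$$
Its cokernel is the complete intersection $P/(x^2+y^2,\,xy\Delta)$, of socle degree $4=\sigma-2$. For $\varepsilon=0$ we get an ideal of multiplicity $6$ with $\RR{5}\neq I^5$. Hence $\reg\gr_I(A)\geq 6$, and the bound $e-1$ for curves already fails.
\end{example}

\begin{example}\emph{Gorenstein rings.}
Let $(A,\m)$ be the ring constructed for Theorem \ref{lower}(ii), with $e\geq 8$, and let $\omega$ be its canonical module. The Gorenstein ring $A\ltimes\omega$ has multiplicity $2e$, and the $n$-th power of its maximal ideal is $\m^n\oplus\m^{n-1}\omega$. So (\ref{eq:xi}) holds for this maximal ideal too, and the tangent cone has regularity larger than $(e-3)^2/4$. Thus there is no linear bound for Gorenstein surface singularities either.
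\end{example}

\begin{remark}
The bounds for $\rho(e)$ in Theorems \ref{upper} and \ref{lower} differ by $2e-3$. We do not know whether $\rho(e)=\lfloor(e-1)^2/4\rfloor$ for large $e$.
\end{remark}

\section{Applications to Hilbert functions and Ratliff-Rush closures}\label{S:applications}

We return to an $\m$-primary ideal $I$ of multiplicity $e$ in a two-dimensional Cohen-Macaulay local ring $A$. The next two invariants measure how many powers of $I$ are needed to compute its Hilbert polynomial and its Ratliff-Rush closure. They do not change when we make the residue field infinite.

\begin{definition}
We denote by $n(I)$ the least $n_0\geq 0$ such that $\ell(A/I^n)$ agrees with a polynomial for all $n\geq n_0$. The \textbf{Ratliff-Rush index} of $I$ is the least $n\geq 0$ such that $\widetilde{I}=I^{n+1}:I^n$.
\end{definition}

\begin{corollary}
The largest value of $n(I)$ for ideals of multiplicity $e$ is $e^2/4+O(e)$. The same holds if we only consider maximal ideals of complete domains.
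\end{corollary}

\begin{proof}
Choose $Q$ as in Lemma \ref{red} and set $r=r_Q(I)$. We may assume $Q\neq I$, since $n(Q)=0$. By (\ref{eq:section}), $\RR{n+1}=I^{n+1}+a\RR{n}=Q\RR{n}$ for $n\geq r$. By (\ref{eq:colon}), the Koszul complex then gives exact sequences
$$0\longrightarrow A/\RR{n-1}\longrightarrow\big(A/\RR{n}\big)^2\longrightarrow Q/\RR{n+1}\longrightarrow 0\qquad(n\geq r),$$
as in \cite{Hun87}. So $\ell(A/\RR{n})$ has constant second difference $e$ on the range $n\geq r-1$, and there it agrees with the Hilbert-Samuel polynomial. It follows that $n(I)\leq\max\{r,s(I)\}$, and that $n(I)=s(I)$ whenever $s(I)>r$. The upper bound now comes from Theorems \ref{RTT} and \ref{upper}. The domains in the proof of Theorem \ref{lower}(ii) have $s(\m)>(e-3)^2/4$, which exceeds $2e-2$ for large $e$. This gives the lower bound.
\end{proof}

\begin{corollary}
The largest Ratliff-Rush index of an ideal of multiplicity $e$ is $e^2/4+O(e)$.
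\end{corollary}

\begin{proof}
For $n\geq s(I)-1$ we have $I^n\widetilde{I}\subset\RR{n+1}=I^{n+1}$, so the index is smaller than $s(I)$, as observed in \cite{RTT18}. Theorems \ref{RTT} and \ref{upper} give the upper bound.

For the lower bound, take the ring (\ref{eq:basis}) with $\varepsilon=0$. By Lemmas \ref{matrix} and \ref{witness}, $Q^{\sigma-1}N\subset I^\sigma$. Hence $N\subset\widetilde{I}$, because $Q$ is a reduction of $I$. The same lemmas give $Q^{\sigma-2}N\not\subset I^{\sigma-1}$. So the index is at least $\sigma-1=\lfloor(e-1)^2/4\rfloor-1$.
\end{proof}

\end{document}
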